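\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[enumerate,1]{label={\upshape(\roman*)}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\I}{\mathrm{I}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\Tal}{\mathrm{Tal}}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title[A short proof of instability for the LSI]{A short proof of instability for the logarithmic Sobolev inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of D.~Kim's theorem that the Gaussian logarithmic Sobolev inequality is unstable in $W_2$ and in $L^p(d\gamma)$, $p>1$, among centered measures whose second moments are bounded by a constant larger than the dimension. Our counterexample is the Gaussian measure plus a small multiple of Lebesgue measure on a large ball. One pointwise inequality bounds its deficit, so neither the Fisher information nor the entropy has to be estimated. The same family gives Kim's other Wasserstein instability theorems for the logarithmic Sobolev and Talagrand inequalities.
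\end{abstract}
\maketitle

\section{Introduction}
Throughout, $\gamma$ is the standard Gaussian measure on $\R^n$. To a probability measure $d\mu=f\,d\gamma$ with $\sqrt f\in W^{1,2}(d\gamma)$ we attach its Fisher information and its relative entropy,
\[
\I(\mu)=\int|\nabla\log f|^2\,d\mu,\qquad \H(\mu)=\int\log f\,d\mu .
\]
Gross's logarithmic Sobolev inequality (LSI) \cite{Gross} is the assertion that the deficit is nonnegative:
\begin{equation}\label{eq:LSI}
\delta(\mu):=\frac12\I(\mu)-\H(\mu)\ge0 .
\end{equation}
By a theorem of Carlen \cite{Carlen}, the deficit vanishes only at the translates of $\gamma$. The stability problem asks in which distances a centered measure with small deficit must be close to $\gamma$.

The answer depends on the second moment. When it is at most $n$, the deficit controls the Wasserstein distance $W_2$, as shown by Bobkov, Gozlan, Roberto and Samson \cite{BGRS} and by Dolbeault and Toscani \cite{DT}. Under an arbitrary bound on the second moment, Indrei and Kim \cite{IK} obtained control of $W_1$. Kim \cite{Kim} proved that the first result fails under any larger bound, and that the second fails when there is no bound. Later work is surveyed by Brigati, Dolbeault and Simonov \cite{BDS}. The purpose of this note is to give a simpler proof of Kim's theorems.

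\subsection{The log Sobolev inequality}
We write $m_q(\mu)=\int|x|^q\,d\mu$. The class $\cP_2(\R^n)$ consists of the probability measures with $m_2(\mu)<\infty$, and $\cP_2^M(\R^n)$ of those with $m_2(\mu)\le M$. For $p\ge1$, the distance $W_p(\mu,\nu)$ is the infimum of $\|x-y\|_{L^p(d\pi)}$ over the couplings $d\pi(x,y)$ of $\mu$ and $\nu$.

The main theorem is \cite[Theorem 1.1]{Kim}. Its last conclusion is stated there as $\liminf_k\|f_k-1\|_{L^p(d\gamma)}>0$; the form below costs nothing more.

\begin{theorem}\label{thm:w2}
For every $M>n$ one can find centered measures $d\mu_k=f_k\,d\gamma$ in $\cP_2^M(\R^n)$, with each $f_k$ bounded, such that
\[
\delta(\mu_k)\to0,\qquad W_2(\mu_k,\gamma)\to c>0,\qquad
\|f_k-1\|_{L^p(d\gamma)}\to\infty\quad\text{for all }p>1 .
\]
\end{theorem}

Without the moment bound, even $W_1$ escapes control \cite[Theorem 1.3]{Kim}.

\begin{theorem}\label{thm:w1}
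One can find centered measures $d\mu_k=f_k\,d\gamma$ in $\cP_2(\R^n)$ such that $\delta(\mu_k)\to0$, while $W_p(\mu_k,\gamma)\to\infty$ for all $p\ge1$.
\end{theorem}

\begin{remark}
These measures also stay away from every translate $\gamma_b$ of $\gamma$. Indeed, if $\mu$ is centered, comparing means gives $W_p(\mu,\gamma_b)\ge|b|\ge W_p(\gamma_b,\gamma)$, and therefore $W_p(\mu,\gamma_b)\ge\frac12W_p(\mu,\gamma)$.
\end{remark}

\subsection{Talagrand's transportation inequality}
For $d\mu=f\,d\gamma$ in $\cP_2(\R^n)$, Talagrand's inequality \cite{Tal} reads
\begin{equation}\label{eq:Tal}
\delta_{\Tal}(\mu):=2\H(\mu)-W_2^2(\mu,\gamma)\ge0 .
\end{equation}
With one more estimate, our examples also give \cite[Theorems 1.7 and 1.8]{Kim}. For the first of these, see also Mikulincer \cite[Theorem 4]{Mik}.

\begin{theorem}\label{thm:tal2}
The sequence in Theorem~\ref{thm:w2} can be chosen so that, in addition, $\delta_{\Tal}(\mu_k)\to0$ and $c^2=(M-n)/2$.
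\end{theorem}

\begin{theorem}\label{thm:talp}
For every $p>1$ one can find centered measures $d\mu_k=f_k\,d\gamma$ in $\cP_2(\R^n)$ such that $\delta_{\Tal}(\mu_k)\to0$, while $W_p(\mu_k,\gamma)\to\infty$.
\end{theorem}

We do not treat the applications to the Beckner--Hirschman inequality in \cite{Kim}, which use the particular shape of the examples constructed there.

\subsection{Main Lemma}
Fix $s,t>0$. For $k\ge1$ put $\varphi_k(x)=\min\{|x|,k\}$ and $\eta_k=sk^{-n-t}$, and define
\begin{equation}\label{eq:def}
h_k=\eta_k\,e^{\varphi_k^2/2},\qquad
\ep_k=\int h_k\,d\gamma,\qquad
f_k=\frac{1+h_k}{1+\ep_k},\qquad
d\mu_k=f_k\,d\gamma .
\end{equation}
On the ball of radius $k$, the added measure $h_k\,d\gamma$ is a multiple of Lebesgue measure. Each $f_k$ is radial, Lipschitz, and bounded above and below by positive constants. Hence $\mu_k$ is a centered probability measure whose Fisher information, entropy and moments are finite.

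\begin{lemma}\label{lem:main}
Let $a_q=(2\pi)^{-n/2}\int_{|y|\le1}|y|^q\,dy$. The measures \eqref{eq:def} satisfy
\begin{enumerate}
\item $m_q(\mu_k)-m_q(\gamma)\sim s\,a_q\,k^{q-t}$ for every $q>0$,
\item $\delta(\mu_k)=O(k^{-t}\log k)$.
\end{enumerate}
\end{lemma}

Theorems~\ref{thm:w2} and~\ref{thm:w1} follow from the lemma by the inequalities of Minkowski and H\"older.

Let us compare this with the earlier proofs. Kim \cite{Kim} cuts three translates of $\gamma$ on the line and glues them together. He then expands $\I$ and $\H$ beyond their leading terms, and obtains $W_2$ from the HWI inequality of Otto and Villani \cite{OV}. The simplest earlier approach that we know is due to Eldan, Lehec and Shenfeld \cite[Proposition 5 and Section 6]{ELS}; it is written for unbounded second moments, but can be adapted to Theorem~\ref{thm:w2}. They take Gaussian mixtures on the line, and bound the deficit by combining the convexity of $\I$, a lower bound for the entropy of a mixture, and the deficits of the components. A second lemma, based on a Gaussian tail estimate, bounds the Wasserstein distance from below. Both papers reach higher dimensions by taking products.

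In our proof the cancellation between $\frac12\I$ and $\H$ takes place before integration. Thus the separate estimates of $\I$ and $\H$ are not needed, and neither are the optimizers $\gamma_b$. All that remains of the mixture argument of \cite{ELS} is the monotonicity of the logarithm and the inequality $w^2\le w$ on $[0,1]$. There is also no gluing, no tail or transport estimate, and no reduction to one dimension.

Several ingredients have precedents. The functions $e^{\lambda\varphi^2}$ with $\varphi$ Lipschitz are the classical test functions for deducing exponential integrability from the LSI \cite{AMS}. A wide centered Gaussian of small mass was used as a perturbation by Courtade, Fathi and Pananjady \cite[Section 2.3]{CFP} for the entropy power inequality, and by Mikulincer \cite{Mik} for Talagrand's inequality. The argument in \cite{CFP} also bounds $W_2$ from below through moments. That the second moment is responsible for the instability of the LSI is emphasized in \cite{Indrei} and \cite[Section 4]{BDS}. What we add is the choice \eqref{eq:def} and the pointwise bound \eqref{eq:point} that it makes possible.

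\subsection{Organization}
Section~\ref{S:lemma} proves Lemma~\ref{lem:main}, and Section~\ref{S:main} deduces Theorems~\ref{thm:w2} and~\ref{thm:w1}. Section~\ref{S:tal}, which is not needed for these, treats Talagrand's inequality. The only results quoted in the proofs are \eqref{eq:LSI} and, in Section~\ref{S:tal}, \eqref{eq:Tal}.

\subsection{Notation}
Limits are taken as $k\to\infty$, and $u_k\sim v_k$ means $u_k/v_k\to1$. Constants in $O(\cdot)$ may depend on $n$, $s$ and $t$. We write $u_+=\max\{u,0\}$, and $p'$ for the exponent conjugate to $p$.

\section{Proof of main lemma}\label{S:lemma}
The following identity explains the choice of $h_k$.

\begin{example}
Let $h=\eta e^{|x|^2/2}$ with $\eta>0$, so that $h\,d\gamma$ is a multiple of Lebesgue measure. Then
\[
\frac12|\nabla\log h|^2-\log h=\log\frac1\eta
\]
at every point. A unit of this mass located at $x$ therefore contributes $|x|^2$ to the second moment, but only $\log(1/\eta)$ to the deficit, however large $x$ is.
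\end{example}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
(i) For $q\ge0$, the substitution $x=ky$ and dominated convergence give
\begin{equation}\label{eq:scale}
\int|x|^qh_k\,d\gamma
=\frac{sk^{q-t}}{(2\pi)^{n/2}}\int|y|^q\,e^{-k^2(|y|^2-1)_+/2}\,dy
\sim s\,a_q\,k^{q-t}.
\end{equation}
In particular $\ep_k=O(k^{-t})$. Now (i) follows from
\[
(1+\ep_k)\bigl(m_q(\mu_k)-m_q(\gamma)\bigr)=\int|x|^qh_k\,d\gamma-\ep_k\,m_q(\gamma).
\]

(ii) Let $w_k=h_k/(1+h_k)$, so that $0<w_k<1$ and $\int w_k\,d\mu_k=\ep_k/(1+\ep_k)$. Almost everywhere we have $\nabla\log f_k=w_k\varphi_k\nabla\varphi_k$ and $|\nabla\varphi_k|\le1$. Hence
\begin{equation}\label{eq:point}
\frac12|\nabla\log f_k|^2
\le w_k\frac{\varphi_k^2}{2}
=w_k\log\frac{h_k}{\eta_k}
\le\log(1+h_k)+w_k\log\frac1{\eta_k}.
\end{equation}
Subtracting $\log f_k=\log(1+h_k)-\log(1+\ep_k)$ and integrating against $\mu_k$, we get
\[
0\le\delta(\mu_k)\le\log(1+\ep_k)+\frac{\ep_k}{1+\ep_k}\log\frac1{\eta_k}=O(k^{-t}\log k).\qedhere
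\]
\end{proof}

\section{Proofs of main results}\label{S:main}
Let $p\ge1$ and $m_p(\mu)<\infty$. For every coupling $\pi$ of $\mu$ and $\gamma$, Minkowski's inequality shows that $\|x-y\|_{L^p(d\pi)}$ differs from $\|x\|_{L^p(d\pi)}$ by at most $\|y\|_{L^p(d\pi)}$. Thus
\begin{equation}\label{eq:mink}
\bigl|W_p(\mu,\gamma)-m_p(\mu)^{1/p}\bigr|\le m_p(\gamma)^{1/p}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:w2}}
Take $t=2$ and $s=(M-n)/(2a_2)$. Lemma~\ref{lem:main} gives
\[
\delta(\mu_k)\to0,\qquad m_2(\mu_k)\to m:=\frac{M+n}{2}\in(n,M),\qquad m_3(\mu_k)\to\infty .
\]
By the second limit and \eqref{eq:mink}, we may pass to a subsequence which lies in $\cP_2^M(\R^n)$ and along which $W_2(\mu_k,\gamma)$ converges to a finite limit $c\ge\sqrt m-\sqrt n>0$. For $p>1$, H\"older's inequality gives
\[
m_3(\mu_k)-m_3(\gamma)=\int|x|^3(f_k-1)\,d\gamma
\le m_{3p'}(\gamma)^{1/p'}\,\|f_k-1\|_{L^p(d\gamma)},
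\]
so $\|f_k-1\|_{L^p(d\gamma)}\to\infty$.\qed

\subsection{Proof of Theorem~\ref{thm:w1}}
Take $t=\frac12$ and $s=1$. Lemma~\ref{lem:main} gives $\delta(\mu_k)\to0$ and $m_p(\mu_k)\to\infty$ for all $p\ge1$. By \eqref{eq:mink}, $W_p(\mu_k,\gamma)\to\infty$.\qed

\section{Proofs of instability for Talagrand's inequality}\label{S:tal}

\subsection{Auxiliary lemma}
We keep the notation of Section~\ref{S:lemma} and define $A_k>0$ by
\begin{equation}\label{eq:A}
A_k^2=\int|x|^2w_k\,d\mu_k=\frac1{1+\ep_k}\int|x|^2h_k\,d\gamma\sim s\,a_2\,k^{2-t},
\end{equation}
where the last step is \eqref{eq:scale}.

\begin{lemma}\label{lem:tal}
If $t>1$, then $W_2(\mu_k,\gamma)=A_k+O(k^{-1/2})$ and $\delta_{\Tal}(\mu_k)=O(k^{(1-t)/2})$.
\end{lemma}

\begin{proof}
By \eqref{eq:Tal}, \eqref{eq:LSI} and the first inequality in \eqref{eq:point},
\begin{equation}\label{eq:chain}
W_2^2(\mu_k,\gamma)\le2\H(\mu_k)\le\I(\mu_k)\le A_k^2 .
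\end{equation}
Let $\pi$ be any coupling of $\mu_k$ and $\gamma$. Since $w_k\le1$, Minkowski's inequality for the measure $w_k(x)\,d\pi(x,y)$ gives
\[
\|x-y\|_{L^2(d\pi)}\ge A_k-\Bigl(\int|y|^2w_k(x)\,d\pi\Bigr)^{1/2}.
\]
We have $\int w_k^t\,d\mu_k\le\int w_k\,d\mu_k\le\ep_k$. So by H\"older's inequality the last integral in the display is at most $m_{2t'}(\gamma)^{1/t'}\ep_k^{1/t}=O(k^{-1})$, uniformly in $\pi$. Together with \eqref{eq:chain}, this proves the first claim. Using \eqref{eq:chain} again, and then \eqref{eq:A},
\[
0\le\delta_{\Tal}(\mu_k)\le A_k^2-W_2^2(\mu_k,\gamma)
\le2A_k\bigl(A_k-W_2(\mu_k,\gamma)\bigr)=O(k^{(1-t)/2}).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tal2}}
The sequence used for Theorem~\ref{thm:w2} has $t=2$ and $sa_2=(M-n)/2$. By Lemma~\ref{lem:tal} and \eqref{eq:A}, it satisfies $\delta_{\Tal}(\mu_k)\to0$ and $W_2^2(\mu_k,\gamma)\to(M-n)/2$.\qed

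\subsection{Proof of Theorem~\ref{thm:talp}}
Take $s=1$ and any $t\in(1,p)$. Then $\delta_{\Tal}(\mu_k)\to0$ by Lemma~\ref{lem:tal}, and $m_p(\mu_k)\to\infty$ by Lemma~\ref{lem:main}. By \eqref{eq:mink}, $W_p(\mu_k,\gamma)\to\infty$.\qed

\end{document}
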